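\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\step}[1]{\medskip{\it #1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}
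\DeclareMathOperator{\re}{Re}

\title{\bf Asymptotics of exterior Navier-Stokes flows:\\ an explicit threshold and\\ a counterexample for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iftimie, Karch and Lacave proved that, for small data in weak $L^n$, an obstacle has no effect on the leading term in the large time behaviour of a Navier-Stokes flow. We replace their smallness assumption by an explicit bound on the solutions at large times, independent of the obstacle, and we find the necessary and sufficient condition on the data. We then show that a restriction on the size is unavoidable. For every $n\geq2$ and every obstacle, there is a bounded datum of order $1/|x|$ for which the exterior flow and the whole space flow are both global and decay at the scale invariant rate, but have different asymptotics.
\end{abstract}

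\section{Introduction}

\subsection*{Large time behaviour in the presence of an obstacle.}
A viscous flow with initial velocity of order $1/|x|$ at infinity lives, at time $t$, on the length scale $\sqrt t$. On this scale a fixed obstacle shrinks to a point, so one expects the flow to forget it. To make this precise, let $\Omega\subset\R^n$, $n\geq2$, be a smooth exterior domain, and consider the two problems
\begin{align}
&\partial_tu-\Delta u+u\cdot\nabla u=-\nabla q,\quad \dive u=0\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0,\quad u(0)=u_0,\label{ext}\\
&\partial_tv-\Delta v+v\cdot\nabla v=-\nabla p,\quad \dive v=0\quad\text{in }\R^n,\qquad v(0)=v_0.\label{whole}
\end{align}
The data are called \emph{comparable at infinity} if $u_0-v_0\in L^r(\Omega)$ for some $r\in(1,n]$. The main theorem of Iftimie, Karch \& Lacave \cite[Thm.~3.2]{IKL} says that, if $u_0$ and $v_0$ are comparable at infinity and smaller in $L^{n,\infty}$ than a constant $\ep(\Omega)$, then
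\begin{equation}\label{asymp}
\lim_{t\to\infty}t^{\frac12-\frac n{2p}}\|u(t)-v(t)\|_{L^p(\Omega)}=0\qquad\text{for all}\quad p\in(n,\infty).
\end{equation}

\subsection*{Known results for large data.}
The same work extends \eqref{asymp} to certain sums of a small field and a large square integrable one. In dimension two, Gallay \& Maekawa \cite{GM} proved the stability of the Lamb-Oseen vortex of small circulation under large localized perturbations. Maekawa \cite{Ma} then treated arbitrary $L^2$ perturbations of small solutions in $L^{2,\infty}$. In all these results the slowly decaying part of the datum, which governs the asymptotics, remains small. The natural question is whether \eqref{asymp} holds without any smallness, at least for solutions of the following kind.

\begin{definition}
A \emph{Kato solution} of \eqref{ext} or \eqref{whole} is a global mild solution, with datum in $L^{n,\infty}_\sigma$, such that
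$\|u\|_K:=\sup_{t>0}t^{1/4}\|u(t)\|_{L^{2n}}<\infty$.
\end{definition}

Small data generate Kato solutions \cite{KY}. Every Kato solution satisfies $\|u(t)\|_{L^p}\leq Ct^{\frac n{2p}-\frac12}$ for $n<p\leq\infty$.

\subsection*{Unstable self-similar solutions.}
Our answer is related to the idea of Jia \& \v Sver\'ak \cite{JS} that unstable self-similar solutions cause non-uniqueness. With an external force, it was carried out by Albritton, Bru\'e \& Colombo \cite{ABC}, starting from the unstable planar vortex of Vishik \cite{Vi}. Without force, non-uniqueness in $\R^3$ is the subject of the computer-assisted work of Hou, Wang \& Yang \cite{HWY}, of \cite{CIJP}, and of the cascade construction \cite{HQSZ}. For numerical evidence in $\R^2$, see \cite{AGKR}. Non-uniqueness alone does not settle our question. The two flows start from one bounded datum, so the obstacle itself must separate them, and both must then remain regular for all time. We do not use the results just quoted.

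\subsection*{Results of this work.}
Our first result, Theorem \ref{thm:pos}, concerns Kato solutions such that
\begin{equation}\label{threshold}
\limsup_{t\to\infty}\,t\|u(t)+v(t)\|_{L^\infty(\Omega)}^2<2n
\qquad\text{or}\qquad
\limsup_{t\to\infty}\,t\|v(t)\|_{L^\infty(\R^n)}^2<n-2 .
\end{equation}
For them, \eqref{asymp} holds if and only if
\begin{equation}\label{data}
\lim_{t\to\infty}\sqrt t\,\|e^{t\Delta}(u_0-v_0)\|_{L^\infty(\R^n)}=0,
\end{equation}
where $u_0$ is extended by zero. This contains \cite[Thm.~3.2]{IKL}. The second condition in \eqref{threshold} puts no restriction on the size of $u$.

Our main result, Theorem \ref{thm:neg}, shows that the statement without smallness is false in every dimension and for every obstacle. We construct a bounded datum $u_0=v_0=O(1/|x|)$ which generates Kato solutions of both problems, with
\[
\limsup_{t\to\infty}t^{\frac12-\frac n{2p}}\|u(t)-v(t)\|_{L^p(\Omega)}>0\qquad\text{for all}\quad p\in(n,\infty).
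\]
Thus the constants in \eqref{threshold} cannot be replaced by $\infty$. We do not determine their optimal values.

The example has two ingredients. The first is an amplifier: a sum of concentric Gaussian vortices at geometrically increasing scales, each of which magnifies a disturbance and passes it to the next. The second is a signal that only the whole space flow receives: a potential flow in $\Omega$, closed by a thin layer along $\partial\Omega$. The no-slip condition destroys it almost at once, whereas in $\R^n$ its momentum is conserved.

Section \ref{sec:prel} collects the linear tools. Section \ref{sec:pos} contains the positive result. In Section \ref{sec:neg} we deduce the counterexample from the existence of the amplifier, which is proved in Section \ref{sec:2d} for $n=2$ and in Section \ref{sec:nd} for $n\geq3$.

\section{Preliminaries}\label{sec:prel}

\subsection*{Notation}
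The obstacle $\R^n\setminus\Omega$ is compact and contains the origin in its interior. Fields on $\Omega$ are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. The spaces $L^p_\sigma$ consist of divergence free fields, tangent to the boundary if there is one. We write $\PP_\Omega$ and $\PP$ for the Leray projectors of $\Omega$ and $\R^n$, and $A$ for the Stokes operator. The scaling acts on data and on solutions by
\[
\cR_\lambda a(x)=\lambda a(\lambda x),\qquad \cR_\lambda u(t,x)=\lambda u(\lambda^2t,\lambda x).
\]
We also set
\[
r_0=\tfrac{2n}{2n-1},\qquad q_0=n-\tfrac12,\qquad Z=L^{q_0}_\sigma(\R^n)\cap L^{2n}(\R^n),\qquad \chi(s)=\min(1,\max(s,0)).
\]

\subsection*{Stokes semigroup and mild solutions}
By \cite{DS,Iw,MS} and duality, for $q\leq p\leq\infty$ and $q<\infty$,
\begin{equation}\label{stokes}
\begin{aligned}
\|e^{-tA}\PP_\Omega f\|_p&\leq Ct^{\frac n{2p}-\frac n{2q}}\|f\|_q&&(q>1),\\
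\|e^{-tA}\PP_\Omega\dive F\|_p&\leq Ct^{-\frac12+\frac n{2p}-\frac n{2q}}\|F\|_q&&(q\geq2).
\end{aligned}
\end{equation}
The constants do not change when $\Omega$ is dilated. In $\R^n$, the kernel $O_t$ of $e^{t\Delta}\PP\dive$ satisfies
\begin{equation}\label{oseen}
|O_t(x)|\leq C(|x|+\sqrt t)^{-n-1},
\end{equation}
so the second estimate holds there for all $1\leq q\leq p\leq\infty$. A mild solution of \eqref{whole} is a solution of $v=e^{t\Delta}v_0-B(v,v)$, where
\[
B(v,w)(t)=\frac12\int_0^te^{(t-s)\Delta}\PP\dive(v\otimes w+w\otimes v)\,ds ,
\]
and similarly for \eqref{ext}. For $p\geq r_0$ we have
\begin{equation}\label{bil}
\|B(v,w)(t)\|_p\leq C\int_0^t(t-s)^{-\frac34}\|v(s)\|_{2n}\|w(s)\|_p\,ds.
\end{equation}
By \eqref{stokes}, a Kato solution is bounded in $L^{n,\infty}$. Passing through $L^{4n}$, we also see that $\sqrt t\|u(t)\|_\infty$ is bounded, and is small if $\|u\|_K$ is small.

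The usual contraction argument shows that both problems are locally well posed in $L^{2n}_\sigma$ and in $L^2_\sigma\cap L^{2n}$. We denote by $u[a]$ and $v[a]$ the maximal solutions with datum $a$. If $\|a\|_n$ is small, they are global and their $K$-norms are at most $C\|a\|_n$, see \cite{Ka,KY}.

\begin{lemma}\label{lem:open}
The following holds for $u[\cdot]$, and likewise for $v[\cdot]$.

{\rm(i)} If $a_j\to a$ in $L^{2n}_\sigma$ and $\|u[a_j]\|_K\leq C$, then $u[a]$ is global and $\|u[a]\|_K\leq C$.

{\rm(ii)} If $a\in L^2_\sigma\cap L^{2n}$ and $u[a]$ is a Kato solution, then $t^{1/4}\|u[a](t)\|_{2n}\to0$ as $t\to\infty$. Moreover, $\|u[a']-u[a]\|_K\to0$ as $a'\to a$ in $L^2_\sigma\cap L^{2n}$.
\end{lemma}

\begin{proof}
Part (i) follows from local well-posedness. In (ii) we have $\|u[a](t)\|_n\to0$. For $n=2$ this is the decay of the energy \cite{BM,Ka}. For $n\geq3$ we interpolate between the energy bound and $\|u(t)\|_\infty\leq Ct^{-1/2}$. Choose $T$ with $\|u[a](T)\|_n<\ep$, where $\ep$ is small. For all $a'$ near $a$, the small data theory gives $t^{1/4}\|u[a'](t)\|_{2n}\leq C\ep$ for $t\geq2T$. On $[0,2T]$ we use continuous dependence.
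\end{proof}

\subsection*{The linearized system}
Given a field $Y$, we define $w(t)=S_Y(t,s)b$ by
\begin{equation}\label{lin}
w(t)=e^{(t-s)\Delta}b-\int_s^te^{(t-\tau)\Delta}\PP\dive(Y\otimes w+w\otimes Y)\,d\tau .
\end{equation}
Here $b$ need not be divergence free. Iteration gives the Dyson series of $S_Y$. By \eqref{oseen}, its $m$-th term has norm at most $(C\|Y\|_\infty\sqrt{t-s})^m/\Gamma(1+\frac m2)$ on each $L^p$, $1\leq p\leq\infty$. Hence $S_Y$ is a locally Lipschitz function of $Y\in L^\infty$. We shall use three other standard facts, for fixed $t>s$.
\begin{itemize}
\item If $Y\in L^\infty_tW^{m,\infty}$, then $S_Y$ and its transpose map $L^p$ into $W^{m,p}\cap L^\infty$.
\item If $r_0\leq q\leq p\leq 2n$, then $S_Y:L^q\to L^p$ is a locally Lipschitz function of $Y\in L^\infty_tL^{2n}$.
\item If $Y$ is bounded and vanishes at spatial infinity, then $S_Y-e^{(t-s)\Delta}$ is compact on $L^p$ for $1\leq p<\infty$, because $Y(\tau)e^{(\tau-s)\Delta}$ is.
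\end{itemize}

\subsection*{A shrinking obstacle}
The next lemma is an operator norm version of the small obstacle limit of \cite{IK,ILL}. The operators $A_\lambda$ and $\PP_\lambda$ are those of the domain $\Omega/\lambda$.

\begin{lemma}\label{lem:shrink}
Let $t>0$ and $\lambda\to\infty$. Then $e^{-tA_\lambda}\PP_\lambda\to e^{t\Delta}\PP$ in the operator norm of $L^p$, $1<p<\infty$, and of $L^{n,\infty}$. Moreover, $e^{-tA_\lambda}\PP_\lambda\dive\to e^{t\Delta}\PP\dive$ in the operator norm of $L^p$, $2\leq p<\infty$.
\end{lemma}

\begin{proof}
We have $J_\lambda:=(1+A_\lambda)^{-1}\PP_\lambda=\pi_\lambda(1-\Delta)^{-1}\PP$, where $\pi_\lambda$ is the $H^1$-orthogonal projection on the divergence free fields in $H^1_0(\Omega/\lambda)$. A divergence free $\phi$ can be written as $\phi=\dive\psi$, where $\psi$ is skew-symmetric and $\nabla\psi$ is given by Riesz transforms of $\phi$, see \cite[Lemma 2.3]{IKL}. Let $\xi\in C_c^\infty$ equal $1$ near $0$.

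If $\phi$ is smooth and we normalize $\psi(0)=0$, then $\dive(\xi(\cdot/\ep)\psi)$ equals $\phi$ near $0$ and tends weakly to $0$ in $H^1$ as $\ep\to0$. So the fields vanishing near $0$ are dense among divergence free $H^1$ fields, and $\pi_\lambda\to I$ strongly on that space. Now let $\phi$ range over a bounded set of $H^2$, and give $\psi$ zero mean on the unit ball. Then $\dive(\xi\psi)$ stays in a compact subset of $H^1$, while $\phi-\dive(\xi\psi)$ is fixed by $\pi_\lambda$ for large $\lambda$. Hence $J_\lambda\to(1-\Delta)^{-1}\PP$ in norm from $L^2$ to $H^1$.

Since $e^{-tA_\lambda}\PP_\lambda=J_\lambda g(J_\lambda)$ with $g$ continuous on $[0,1]$, the semigroups converge in the same norm. With duality, this gives both claims for $p=2$. The other cases follow by interpolation with \eqref{stokes}.
\end{proof}

\section{Asymptotics below an explicit threshold}\label{sec:pos}

\subsection*{Statement of the result}

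\begin{theorem}\label{thm:pos}
Let $n\geq2$, and let $u$ and $v$ be Kato solutions of \eqref{ext} and \eqref{whole}. Then \eqref{asymp} implies \eqref{data}. If one of the conditions \eqref{threshold} holds, then \eqref{data} implies \eqref{asymp}.
\end{theorem}

\begin{remark}
Every $f\in L^r$, $1\leq r\leq n$, satisfies $\sqrt t\|e^{t\Delta}f\|_\infty\to0$, and $v_0$ is integrable on the obstacle. So data comparable at infinity satisfy \eqref{data}. Kato solutions obeying the first condition in \eqref{threshold} exist as soon as $\|e^{-tA}u_0\|_K+\|e^{t\Delta}v_0\|_K$ is small, whatever the $L^{n,\infty}$-norms of the data. In particular they exist under the hypotheses of \cite[Thm.~3.2]{IKL}.
\end{remark}

\subsection*{Proof of Theorem \ref{thm:pos}}
We use the rescaling method, as in \cite{Ca}. Given $\lambda_k\to\infty$ and $x_k\in\R^n$, put $u_k(t,x)=\lambda_ku(\lambda_k^2t,x_k+\lambda_kx)$, define $v_k$ in the same way, and let
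\[
\bar u_k=e^{t\Delta}u_k(0)-B(u_k,u_k).
\]
We have $\|u_k\otimes u_k(s)\|_n\leq Cs^{-1/2}$. Lemma \ref{lem:shrink} and dominated convergence in Duhamel's formula give
\begin{equation}\label{ubar}
u_k(t)-\bar u_k(t)\to0\quad\text{in }L^{n,\infty}\qquad\text{for each }t>0.
\end{equation}
The fields $\bar u_k$ and $v_k$ are bounded and equicontinuous on every strip $0<t_1\leq t\leq t_2$. Along a subsequence they converge locally uniformly to some $U$ and $V$, and their data converge weakly-$*$ in $L^{n,\infty}$ to some $U_0$ and $V_0$. By \eqref{ubar} and \eqref{oseen}, $U$ and $V$ are Kato solutions in $\R^n$ with data $U_0$ and $V_0$.

Condition \eqref{data} implies $e^\Delta(U_0-V_0)=0$, hence $U_0=V_0$. Conversely, if $U_0=V_0$ for all such limits, then \eqref{data} follows by choosing $x_k$ where $|e^{\lambda_k^2\Delta}(u_0-v_0)|$ is almost maximal.

Similarly, \eqref{asymp} implies $U=V$. If $U=V$ for all limits, the same choice of centres gives $\|\bar u_k(1)-v_k(1)\|_\infty\to0$. This, \eqref{ubar} and the bounds in $L^{n,\infty}\cap L^\infty$ yield \eqref{asymp}. It remains to show that, under \eqref{threshold}, $U_0=V_0$ implies $U=V$.

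The difference $w=U-V$ satisfies $w=-B(U+V,w)$, so that
\[
\|w(t)\|_{2n/(j+1)}\leq C\int_0^t(t-s)^{-\frac12}s^{-\frac14}\|w(s)\|_{2n/j}\,ds,\qquad j=1,\dots,n-1 .
\]
By induction, $\|w(t)\|_2^2\leq Ct^{(n-2)/2}$. For $\phi=(-\Delta)^{-1}w$ we deduce
\[
\|\nabla\phi(t)\|_2\leq\int_0^t\|U+V\|_\infty\|w\|_2\,ds\leq Ct^{n/4}.
\]
We test the equation of $w$ with $w$ and with $\phi$. The symmetric part $D\phi$ of $\nabla\phi$ satisfies $\|D\phi\|_2^2=\frac12\|\nabla\phi\|_2^2$. Therefore
\begin{align*}
\tfrac d{dt}\|w\|_2^2&=-2\|\nabla w\|_2^2+2\int(w\cdot\nabla w)\cdot V\leq\tfrac12\|V\|_\infty^2\|w\|_2^2,\\
\tfrac d{dt}\|\nabla\phi\|_2^2&=-2\|w\|_2^2+2\int w\cdot D\phi\,(U+V)\leq\tfrac14\|U+V\|_\infty^2\|\nabla\phi\|_2^2 .
\end{align*}
Under the first condition in \eqref{threshold}, $t\|U+V\|_\infty^2\leq\ell<2n$ for all $t>0$. Hence $\|\nabla\phi(t)\|_2^2\leq C(t/s)^{\ell/4}s^{n/2}$ for $s<t$. Under the second, $t\|V\|_\infty^2\leq\ell<n-2$, hence $\|w(t)\|_2^2\leq C(t/s)^{\ell/2}s^{(n-2)/2}$. In both cases $w=0$ follows by letting $s\to0$. \qed

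\section{Different asymptotics for large data}\label{sec:neg}

\subsection*{Statement of the results}

\begin{theorem}\label{thm:neg}
For each $n\geq2$ there are $C_*,\delta>0$ with the following property. For every smooth exterior domain $\Omega\ne\R^n$ and every $\ep>0$, there is a continuous divergence free field $u_0$ on $\R^n$, vanishing outside $\Omega$, with
\[
|u_0(x)|\leq\min(\ep,\,C_*/|x|),
\]
such that $u=u[u_0]$ and $v=v[u_0]$ are Kato solutions, $\|u\|_K+\|v\|_K\leq C_*$, and
\[
\limsup_{t\to\infty}t^{1/4}\|u(t)-v(t)\|_{L^{2n}(\Omega)}\geq\delta .
\]
Moreover, the limit in \eqref{asymp} fails for each $p\in(n,\infty)$.
\end{theorem}

The amplifier is provided by the next proposition, proved in Sections \ref{sec:2d} and \ref{sec:nd}. The solution $V_\infty$ is discretely self-similar and unstable, and $V_\sigma$ is this solution switched off at the scale $\La^\sigma$.

\begin{proposition}\label{prop:amp}
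For each $n\geq2$ there are $\La>1$ and solutions $V_\sigma$, $\sigma\in[-\infty,\infty]$, of the Navier-Stokes system on $(0,\infty)\times\R^n$ with the following properties.

{\rm(i)} $\cR_\La V_\sigma=V_{\sigma-1}$ and $V_{-\infty}=0$. The map $\sigma\mapsto V_\sigma$ is continuous from $[-\infty,\infty]$ to $C([1,\La^2];L^{2n}\cap C_0)$.

{\rm(ii)} $V_\sigma(1)=U_\sigma+W_\sigma$, where $\sigma\mapsto W_\sigma$ is continuous from $[-\infty,\infty]$ to $Z$, and $\sigma\mapsto U_\sigma$ is continuous from $[-\infty,\infty)$ to the Schwartz space. Moreover, $U_{-\infty}=0$, $x\cdot U_\sigma=0$ and $|U_\sigma|\leq C/(1+|x|)$.

{\rm(iii)} The operator $\cM=\cR_\La S_{V_\infty}(\La^2,1)$ has spectral radius $\rho>1$ on $L^1(\R^n)$.
\end{proposition}

Let $\mathcal D$ be the set of smooth divergence free fields $a=O(|x|^{-n})$, vanishing near the obstacle, for which $u[a]$ and $v[a]$ are Kato solutions. The next statement produces one episode of separation.

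\begin{proposition}\label{prop:step}
There are $C_1,\delta>0$, depending only on $n$, such that for each $a\in\mathcal D$, each sufficiently large $T$ and each $\ep>0$, some $a'\in\mathcal D$ satisfies
\begin{gather}
|a'-a|\leq\min(\ep,\,C_1/|x|),\qquad \sup_{t\geq T}t^{1/4}\|v[a'](t)\|_{2n}\leq C_1,\label{stepbounds}\\
D(a'):=\sup_{t\geq T}t^{1/4}\|u[a'](t)-v[a'](t)\|_{2n}=\delta .\notag
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We superpose episodes at distant scales, in the spirit of \cite{CDW}. Let $a_0=0$. We obtain $a_{j+1}$ from $a_j$ by Proposition \ref{prop:step}, with parameters $T_j\geq j$ and $\ep_j\leq2^{-j-1}\ep$. We then pick $t_j\geq T_j$ at which the supremum defining $D(a_{j+1})$ is attained up to $2^{-j}$, and we require $T_{j+1}>t_j$.

Since $\|a_{j+1}-a_j\|_{2n}\leq C\ep_j^{1/2}$, we may take $\ep_j$ so small that both solutions change by at most $2^{-j}t^{-1/4}$ in $L^{2n}$ for $t\leq T_j$. We may also ensure $|x||a_{j+1}-a_j|\leq2^{-j}$ on a ball outside which $|x||a_j|\leq1$. By induction, $|x||a_j|$, $\|u[a_j]\|_K$ and $\|v[a_j]\|_K$ are all at most $C_1+\delta+3$.

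The $a_j$ converge uniformly and in $L^{2n}$ to a field $u_0$. By Lemma \ref{lem:open}(i) it generates Kato solutions, and $t_j^{1/4}\|u(t_j)-v(t_j)\|_{2n}\to\delta$. The obstacle contributes only $O(t_j^{-1/4})$ to this quantity. The assertion for other $p$ follows by interpolation with the bounds in $L^{n,\infty}$ and $L^\infty$.
\end{proof}

\subsection*{Auxiliary results}
We first describe the spectrum of $\cM$. Write $\cM=\cH+\cK$, where $\cH=\cR_\La e^{(\La^2-1)\Delta}$. The operator $\cK$ is compact on $L^1$, $L^2_\sigma$ and $Z$, and its range consists of divergence free fields. The operator $\cH$ is a contraction on $L^p$ for $p\leq n$, and its spectral radius on $Z$ is at most $\La^{1-n/q_0}<1$. So in all three spaces the spectrum of $\cM$ in $\{|\zeta|>1\}$ consists of isolated eigenvalues of finite multiplicity.

An eigenfunction satisfies $w=\sum_{j\geq0}\zeta^{-j-1}\cH^j\cK w$. Since $V_\infty\in L^{2n}\cap L^\infty$, the operator $\cK$ maps $L^p$ to $L^q$ whenever $q\geq1$ and $0\leq\frac1q-\frac1p\leq\frac1{2n}$. Hence $w$ is divergence free and belongs to $L^1\cap L^\infty$. In particular, $\cM$ has the same spectral radius $\rho$ on $L^1$, $L^2_\sigma$ and $Z$.

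\begin{lemma}\label{lem:ext}
Let $\rho_+>\rho$. There are $J\in\mathbb N$ and $\eta_0>0$, independent of $\Omega$, such that the following holds for large $\lambda$. If two finite energy solutions $u,u'$ in a translate of $\Omega/\lambda$ stay within $\eta_0$ of $V_\infty$ in $L^{2n}$ on $[1,\La^{2J}]$, then
\[
\big\|\cR_\La^J\big[(u-u')(\La^{2J})\big]\big\|_2\leq\rho_+^J\|(u-u')(1)\|_2 .
\]
\end{lemma}

\begin{proof}
Choose $J$ with $\|\cM^J\|<\rho_+^J$ on $L^2_\sigma$. The difference $w=u-u'$ solves the exterior version of \eqref{lin} with $Y=(u+u')/2$. We have
\[
\|Y\otimes w\|_2\leq C\|Y\|_{2n}\|w\|_2^{1/2}\|\nabla w\|_2^{1/2}.
\]
By the energy method, the solution operator on $L^2$ is thus a locally Lipschitz function of $Y\in L^\infty_tL^{2n}$, with constants independent of the domain. For $Y=V_\infty$ it converges in norm to $S_{V_\infty}\PP$ as $\lambda\to\infty$, by Lemma \ref{lem:shrink} applied in each term of the Dyson series.
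\end{proof}

Next we construct the signal. Let $\mathbf e$ be a unit vector and $\beta=\PP(\mathbf e\,\boldsymbol\delta)$, where $\boldsymbol\delta$ is the Dirac mass at $0$. Note that $\|e^{t\Delta}\beta\|_{r_0}=Ct^{-1/4}$.

\begin{lemma}\label{lem:layer}
For small $h>0$ there are smooth divergence free fields $b_h$, vanishing near the obstacle, such that $|b_h|\leq Ch^{-1}(1+|x|)^{-n}$ and, for all $t,R>0$,
\[
\|e^{-tA}b_h\|_2\leq Ch^{1/2}t^{-1/2},\qquad
t^{1/3}\big\|e^{t\Delta}\big(R^nb_h(R\,\cdot)-\beta\big)\big\|_{r_0}\leq CR^{-1/6}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the fundamental solution of $-\Delta$, and let $\psi_{ij}=\mathbf e_j\partial_iN-\mathbf e_i\partial_jN$. Then $\beta=\dive\psi$, and $\beta=\nabla(\mathbf e\cdot\nabla N)$ in $\Omega$. Take a smooth bounded $f_h$ which vanishes near the obstacle, equals $1$ at distance at least $h$ from it, and satisfies $|\nabla f_h|\leq C/h$. Put $b_h=\dive(f_h\psi)$.

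A divergence free $\phi\in H^1_0(\Omega)$ is orthogonal to gradients, so
\[
\Big|\int_\Omega b_h\cdot\phi\Big|=\Big|\int_\Omega(1-f_h)\psi:\nabla\phi\Big|\leq Ch^{1/2}\|\nabla\phi\|_2 .
\]
This gives the first estimate by duality. Uniformly in $h$, the field $b_h$ is bounded in $L^1+L^{r_0}$, and $(1-f_h)\psi$ is bounded in $L^{r_0}(\R^n)$. Hence
\[
\|e^{t\Delta}(b_h-\beta)\|_{r_0}\leq C\min(t^{-1/4},t^{-1/2})\leq Ct^{-1/3}.
\]
The second estimate follows by scaling, because $\beta$ is homogeneous of degree $-n$.
\end{proof}

The last lemma says that earlier episodes do not disturb a much larger one. It is a form of the orthogonality of distant scales, cf.~\cite{Ga}.

\begin{lemma}\label{lem:super}
Fix $a\in\mathcal D$ and $\tau>0$. Let $\Gamma$ range over a set of data for which $v[\Gamma]$ is bounded in $L^\infty(0,\tau;L^{2n})$. Then $v_R=v[\cR_Ra+\Gamma]$ exists on $[0,\tau]$ for large $R$. As $R\to\infty$, uniformly in $\Gamma$,
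\[
\sup_{t\leq\tau}t^{1/4}\|v_R-\cR_Rv[a]-v[\Gamma]\|_{2n}\to0,\qquad\|v_R(\tau)-v[\Gamma](\tau)\|_Z\to0 .
\]
Let moreover $b_R,b$ be divergence free, with $\sup_{t\leq\tau}t^{1/4}\|e^{t\Delta}b\|_{r_0}<\infty$ and $\sup_{t\leq\tau}t^{1/3}\|e^{t\Delta}(b_R-b)\|_{r_0}\to0$. Then $S_{v_R}(\tau,0)b_R\to S_{v[\Gamma]}(\tau,0)b$ in $Z$, uniformly in $\Gamma$.
\end{lemma}

\begin{proof}
Let $m(t)=t^{1/4}\|Y(t)\|_{2n}$ be bounded, $0\leq\gamma\leq\frac13$ and $p\geq r_0$. Suppose that $w=g-B(Y,w)$. Put $y(t)=\sup_{s\leq t}s^\gamma\|w(s)\|_p$ and $y_0=\sup_s s^\gamma\|g(s)\|_p$. By \eqref{bil},
\[
t^\gamma\|w(t)\|_p\leq y_0+C\int_0^t\Big(1-\frac st\Big)^{-\frac34}\Big(\frac st\Big)^{\frac34-\gamma}m(s)y(s)\frac{ds}s .
\]
The part of the integral where $m\leq c$ can be absorbed if $c$ is a small constant. The kernel is bounded in $L^{5/4}(ds/s)$, so that
\[
y(t)^5\leq Cy_0^5+C\int_0^t\mathbf 1_{\{m>c\}}\,y^5\,\frac{ds}s .
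\]
By Gronwall's lemma,
\begin{equation}\label{volterra}
y\leq C'y_0,\qquad\text{where $C'$ depends only on $\sup m$ and on }\int_{\{m>c\}}\frac{ds}s .
\end{equation}

The function $m_a(t)=t^{1/4}\|v[a](t)\|_{2n}$ tends to $0$ both at $0$ and at $\infty$. By \eqref{volterra}, $v[a]$ is bounded in $L^{q_0}$. Let $v_1=\cR_Rv[a]$ and $v_2=v[\Gamma]$. Then $t^{1/4}\|v_1\|_{2n}=m_a(R^2t)$, and
\[
\sup_t\|v_1\|_{q_0}\leq CR^{1-n/q_0}\to0,\qquad \sup_{t\leq\tau}t^\kappa m_a(R^2t)\to0\quad\text{for each }\kappa>0 .
\]
It follows that $B(v_1,v_2)\to0$ in the norm $\sup_{t\leq\tau}(\|\cdot\|_{q_0}+t^{1/4}\|\cdot\|_{2n})$, for which $B$ is bounded. The remainder $d=v_R-v_1-v_2$ solves
\[
d+2B(v_1+v_2,d)=-2B(v_1,v_2)-B(d,d).
\]
Estimate \eqref{volterra} applies to the left-hand side uniformly in $R$. By a continuity argument, $d$ exists on $[0,\tau]$ and tends to $0$ in the same norm. This proves the first part.

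The two linearized solutions $w_R$ and $w$ satisfy
\[
w_R-w+2B(v_R,w_R-w)=e^{t\Delta}(b_R-b)-2B(v_1+d,w).
\]
Since $\|w(t)\|_{r_0}\leq Ct^{-1/4}$, the right-hand side tends to $0$ in the norm $\sup t^{1/3}\|\cdot\|_{r_0}$. By \eqref{volterra}, $w_R(\tau/2)\to w(\tau/2)$ in $L^{r_0}$. Finally $v_R\to v_2$ in $L^\infty(\tau/2,\tau;L^{2n})$, which gives the convergence in $Z$ at time $\tau$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:step}}
We build a path of data which starts at $a$ and along which the whole space solution is under control. We then show that the exterior solution cannot follow it to the end.

\step{The linear dynamics.} Let $P$ be the spectral projection of $\cM$ on $Z$ for the eigenvalues of modulus $\rho$. Choose
\[
1<\rho_-<\rho<\rho_+<\rho_-^{9/8}
\]
so that the rest of the spectrum lies in $\{|\zeta|<\rho_-\}$. Take $J$ and $\eta_0$ from Lemma \ref{lem:ext}.

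There are $x_0$ and $\mathbf e$ such that $y=\cM\beta(\cdot-x_0)\in Z$ satisfies $Py\neq0$. Otherwise, integration in $x_0$ would show that $P\cM$ vanishes on divergence free test fields, which are dense in $Z$. We give $Z$ an equivalent norm with $\|w\|=\max(\|Pw\|,\|w-Pw\|)$, such that $\cM$ expands by a factor larger than $\rho_-$ on $PZ$ and has norm less than $\rho_-$ on $\ker P$. After multiplying the norm on $\ker P$ by a small constant, $y$ is an interior point of the cone
\[
\cC=\{w:\ \|w-Pw\|\leq\|Pw\|\}.
\]
Since $P$ has finite rank and test functions are dense in the dual of $Z$, there is a ball $B_*$ such that
\begin{equation}\label{local}
\|w\|\leq C\|w\|_{L^2(B_*)}\qquad\text{for all }w\in\cC .
\end{equation}

Fix also $\theta\in(\La^{1-n/q_0},1)$ with no spectrum on $\{|\zeta|=\theta\}$. Let $Q$ be the finite rank spectral projection for $\{|\zeta|>\theta\}$. The divergence free test fields vanishing near $x_0$ are dense in $Z$, by the cut-off used in Lemma \ref{lem:shrink}. We fix a space $E$ of such fields for which $Q\cM:E\to QZ$ is bijective.

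\step{The nonlinear dynamics in $\R^n$.} Put
\[
\Psi_\sigma(w)=\cR_\La\big(v[V_\sigma(1)+w](\La^2-1)-V_\sigma(\La^2)\big).
\]
These maps are defined on a fixed ball of $Z$, are bounded there in $C^2$, and vanish at $0$. The solutions involved are bounded in $L^{2n}$. The derivative $D\Psi_\sigma(0)$ tends to $\cM$ as $\sigma\to\infty$, and to $\cH$ as $\sigma\to-\infty$.

We now choose, in this order, a small $\eta$, a large $\sigma_0$, a small $\delta_1$, and small $\delta_2$ and $\delta$. They will depend only on $n$. We require that $\Psi_\sigma-\cM$ be $\eta$-Lipschitz on $\{\|w\|\leq\delta_1\}$ for $\sigma\geq\sigma_0$. For $\sigma<\infty$, the orbits $w_{k+1}=\Psi_{\sigma-k}(w_k)$, $k\geq1$, then have three properties.

(a) If $\|w_k\|\leq\delta_1$ for some $k\geq\sigma-\sigma_0-1$, then the orbit stays in the fixed ball for ever. Indeed, after a number of steps depending only on $\sigma_0$, the maps are close to $\cH$, which is a strict contraction in an equivalent norm.

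(b) If $k\leq\sigma-\sigma_0$, $\|w_k\|,\|w_k'\|\leq\delta_1$ and $w_k-w_k'\in\cC$, then $w_{k+1}-w'_{k+1}\in\cC$ and $\|w_{k+1}-w'_{k+1}\|\geq\rho_-\|w_k-w'_k\|$.

(c) There are $C\eta$-Lipschitz maps $\gamma_\sigma$ from a ball of $\ker Q$ to $QZ$, continuous in $\sigma$ and vanishing at $0$, such that
\begin{equation}\label{stable}
Qw_1=\gamma_\sigma(w_1-Qw_1)
\end{equation}
implies $\|w_k\|\leq C\|w_1\|$ for $1\leq k\leq\sigma-\sigma_0$. To see this, let $N_k=\chi(\sigma-k-\sigma_0)(\Psi_{\sigma-k}-\cM)$. Given a small $\bar w\in\ker Q$, solve the Lyapunov-Perron equation
\[
w_k=\cM^{k-1}\bar w+\sum_{1\leq j<k}\cM^{k-1-j}(I-Q)N_j(w_j)-\sum_{j\geq k}\cM^{k-1-j}QN_j(w_j)
\]
by contraction in the norm $\sup_k\theta^{-k}\|w_k\|$, and set $\gamma_\sigma(\bar w)=Qw_1$. This sequence satisfies $w_{k+1}=\cM w_k+N_k(w_k)$, so it is a true orbit for $k\leq\sigma-\sigma_0$.

\step{Inserting the amplifier.} Let $f$ be a smooth radial function which vanishes near $x_0$ and equals $1$ near infinity. By Proposition \ref{prop:amp}(ii), $fU_\sigma$ is divergence free, and $V_\sigma(1)-fU_\sigma$ is a continuous path in $Z$ on $[-\infty,\infty]$. We approximate it uniformly by a path in a finite dimensional space of divergence free test fields vanishing near $x_0$. This gives Schwartz fields $\Gamma_\sigma$, $\sigma<\infty$, which vanish in a fixed neighbourhood of $x_0$ and satisfy
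\[
\Gamma_{-\infty}=0,\qquad|\Gamma_\sigma|\leq C/(1+|x|),\qquad\|\Gamma_\sigma-V_\sigma(1)\|\leq\delta_2 .
\]

Now let $a\in\mathcal D$. By Lemma \ref{lem:open}(ii), $D(a)<\delta$ for large $T$. Fix such a $T$. We may assume $\ep$ so small that, for all data satisfying the first bound in \eqref{stepbounds}, both solutions exist on $[0,T]$ and are uniformly bounded there in $L^{2n}$. For a large $R$ we use the variables
\[
\hat a(x)=Ra(R(x-x_0)),\qquad\hat v(t,x)=Rv(R^2(t-1),R(x-x_0)),\quad t\geq1 .
\]
For small $\xi\in E$, define the datum $a_{\sigma,\xi}$ by $\hat a_{\sigma,\xi}=\hat a+\Gamma_\sigma+\xi$. It vanishes near the obstacle, and $|a_{\sigma,\xi}-a|\leq C/(R+|x|)$. For $v=v[a_{\sigma,\xi}]$, the fields
\[
w_k=\cR_\La^k\big[(\hat v-V_\sigma)(\La^{2k})\big],\qquad k\geq1,
\]
form an orbit as above.

By Lemma \ref{lem:super}, $w_1\to\Psi_\sigma(\Gamma_\sigma-V_\sigma(1)+\xi)$ as $R\to\infty$. The convergence is in $C^1$ with respect to $\xi$ and is uniform in $\sigma$. So for large $R$ and $\sigma\geq\sigma_0$, the map $\xi\mapsto w_1-\cM\xi$ is $2\eta$-Lipschitz and has size $O(\delta_2)$ at $0$. By contraction, \eqref{stable} has a solution $\xi(\sigma)=O(\delta_2)$ which is continuous in $\sigma\geq\sigma_0$. By (c) and the choice of $\delta_2$, its orbit satisfies $\|w_k\|\leq\delta_1/2$ for $1\leq k\leq\max(1,\sigma-\sigma_0)$. It is essential that $R$ does not depend on $\sigma$.

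\step{Inserting the signal.} Let $m\equiv1\pmod J$ be a large integer and $\sigma=\sigma_0+m$. Denote by $w_k(s)$ the orbit associated with the datum $a_{\sigma,\xi(\sigma)}+sb_h$. Taylor's formula gives
\[
w_1(s)-w_1(0)=sR^{1-n}y'+O(s^2h^{-2}),
\]
with a constant that depends on $R$ but not on $m$ or $h$. By Lemmas \ref{lem:layer} and \ref{lem:super}, $y'$ lies in a fixed small neighbourhood of $y$, provided that $\sigma_0$ and $R$ are large and $\delta_2$ is small. We now fix $R$. We take it so large that also $R^2(\La^2-1)\geq T$ and Lemma \ref{lem:ext} applies for $\lambda\geq R$.

Let $s_m=C_R\rho_-^{-m}$, with $C_R$ large, and $h=s_m^{1/4}$. For large $m$ and $0<s\leq s_m$, the difference $w_1(s)-w_1(0)$ lies in $\cC$ and has norm at least $csR^{1-n}$. Property (b) applies as long as $\max_{k\leq m}\|w_k(s)-w_k(0)\|\leq\delta_1/2$. Hence this maximum reaches $\delta_1/2$ at a first value $s_*\leq s_m$, and
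\begin{equation}\label{apart}
w_m(s_*)-w_m(0)\in\cC,\qquad\|w_m(s_*)-w_m(0)\|=\delta_1/2 .
\end{equation}

\step{The continuity argument.} Consider the following path of data, which starts at $a=a_{-\infty,0}$. First move $\xi$ from $0$ to $\xi(\sigma_0)$, and then increase $\sigma$ from $-\infty$ to $\sigma_0$. Next follow $(\sigma,\xi(\sigma))$ up to $\sigma=\sigma_0+m$. Finally add $sb_h$, with $s$ going from $0$ to $s_*$.

This path is continuous in $L^2\cap L^{2n}$. By (a) and Lemma \ref{lem:super}, the whole space solution is a Kato solution at each of its points. For $T$, $R$ and $m$ large, \eqref{stepbounds} holds along the path with $C_1$ depending only on $n$. By Lemma \ref{lem:open}, the points where the exterior solution is a Kato solution with $D<\delta$ form a nonempty open subset of the path. At a boundary point of this subset, it is a Kato solution with $D=\delta$. So the proposition is proved, unless $D<\delta$ on the whole path for all large $m$.

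Assume the latter. Let $u$ and $u'$ be the exterior solutions for $s=s_*$ and $s=0$, and let $d=u-u'$. On $[0,R^2\La^2]$ they are bounded in $L^{2n}$ uniformly in $m$, hence they are $O(t^{-1/4})$ in $L^\infty$. Lemma \ref{lem:layer} gives
\[
\|d(t)\|_2\leq Cs_mh^{1/2}t^{-1/2}+C\int_0^t(t-\tau)^{-\frac12}\tau^{-\frac14}\|d(\tau)\|_2\,d\tau ,
\]
and therefore $\|\hat d(\La^2)\|_2\leq Cs_m^{9/8}$. For $1\leq k\leq m-J$, the solutions $\cR_\La^k\hat u$ and $\cR_\La^k\hat u'$ stay within $\eta_0$ of $V_\infty$ on $[1,\La^{2J}]$, by the choice of $\sigma_0$, $\delta_1$ and $\delta$. Iterating Lemma \ref{lem:ext}, we obtain
\[
\big\|\cR_\La^m[\hat d(\La^{2m})]\big\|_2\leq C\rho_+^m\rho_-^{-9m/8}\to0\qquad\text{as }m\to\infty .
\]
Since $D<\delta$, this field differs from $w_m(s_*)-w_m(0)$ by at most $C\delta$ in $L^{2n}$. Now \eqref{local} and \eqref{apart} give $\delta_1\leq C\delta$, with $C$ depending only on $n$. This is false if $\delta$ is small enough. \qed

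\section{The unstable solution for $n=2$}\label{sec:2d}

Let $s_j=\La^{2j}$ and $x^\perp=(-x_2,x_1)$. For $M>0$ and $\alpha\in[0,1]^{\Z}$, set
\begin{equation}\label{U2}
U^\alpha=\omega\,x^\perp,\qquad\omega=\sum_{j\in\Z}\alpha_j\omega_j,\qquad\omega_j(t,x)=\frac{Ms_j}{(t+s_j)^2}\,e^{-\frac{|x|^2}{4(t+s_j)}} .
\end{equation}
This field solves the heat equation, and $U^\alpha\cdot\nabla U^\alpha=-\omega^2x$ is a gradient. It is therefore a Navier-Stokes flow. Let $V_\sigma=U^\alpha$ with $\alpha_j=\chi(\sigma-j)$. Properties (i) and (ii) of Proposition \ref{prop:amp} are immediate, with $W_\sigma=0$. Property (iii) is contained in the following statement.

\begin{proposition}\label{prop:2d}
There are $\kappa,c>0$ such that, for $\La^2=M^2/\kappa$ and all large $M$, the spectral radius of $\cM$ on $L^1(\R^2)$ is at least $e^{cM}$.
\end{proposition}

As in \cite{ABC,Vi}, the large amplitude lets an Euler instability prevail over viscosity. Since there is no force, each vortex dies out, and the main point is to show that it excites the next one.

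We consider vorticity perturbations $(x_1+ix_2)^2f(t,r)$, where $r=|x|$. We regard $f$ as a radial function on $\R^6$ and work in $X=L^1(r^5dr)$, with the pairing $\langle f,g\rangle=\int_0^\infty fg\,r^5dr$. Let $\Delta_d$ be the radial Laplacian in dimension $d$, and
\[
Gf(r)=(-\Delta_6)^{-1}f(r)=\frac14\int_0^\infty\max(r,\varrho)^{-4}f(\varrho)\varrho^5\,d\varrho .
\]
The linearized vorticity equation is $\partial_tf=\Delta_6f-2i(\omega f+(\Delta_4\omega)Gf)$. Put $z=r^2/4$, let $D_sf=s^{-3}f(\cdot/\sqrt s)$, which is an isometry of $X$, and define
\[
L=-2i\cB,\qquad\cB f=e^{-z}f+(z-2)e^{-z}Gf .
\]
For $\alpha\equiv1$ the equation becomes
\begin{equation}\label{mode}
\partial_tf=\Delta_6f+\sum_{j\in\Z}\frac{Ms_j}{(t+s_j)^2}D_{t+s_j}LD_{t+s_j}^{-1}f .
\end{equation}
The kernel of the nonlocal part of $L$ is a continuous function of $\varrho\in[0,\infty)$ with values in $X$, and it vanishes at infinity. So this part is a norm limit of finite sums of operators $\langle\cdot,a\rangle a'$ with radial $a,a'\in C_c^\infty(\R^6)$.

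\subsection*{Instability of one vortex}
The instability of this profile is known numerically \cite{GMW}. We prove it with Arnold's quadratic form and Pontryagin's theorem; see \cite{LZ} for this method.

\begin{lemma}\label{lem:euler}
The spectrum of $L$ in $\{\re\mu>0\}$ consists of one algebraically simple eigenvalue $\mu$. Its eigenfunction $f_*$ is a Schwartz function with $\langle f_*,1\rangle\neq0$. The eigenfunction $g_*$ of the transpose is smooth, $g_*(0)\neq0$, and $\partial_r^kg_*=O(r^{-4-k})$ at infinity.
\end{lemma}

\begin{proof}
The operator $\cB$ is a compact perturbation of a real multiplier. So its non-real spectrum consists of isolated eigenvalues of finite multiplicity. A bootstrap starting from $|Gf|\leq r^{-4}\|f\|_X$ shows that the generalized eigenfunctions are smooth and $O((1+z)e^{-z})$. We may therefore work in
\[
H=L^2(b^{-1}r^5dr)\subset X,\qquad b=\frac{z-2}{e^{z-2}-1}>0 .
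\]
On $H$ the operator $bG$ is self-adjoint and Hilbert-Schmidt, and
\[
\cB=e^{-2}+(e^{-z}-e^{-2})(I-bG).
\]
Hence $\cB$ is symmetric for the form $[f,g]=((I-bG)f,g)_H$.

For $f=e^{-z}$ we have $Gf=\int_1^\infty s^{-3}e^{-z/s}ds$. Using $b^{-1}=\int_0^1e^{s(z-2)}ds$ and $r^5dr=32z^2dz$, we find
\[
\frac1{32}[f,f]=\int_0^1\frac{2e^{-2s}}{(2-s)^3}\,ds-\frac14 .
\]
The integrand is convex, and its values at $0,\frac12,1$ are at most $0.25$, $0.22$, $0.28$. The trapezoidal rule bounds the integral by $0.2425$. Thus $bG$ has an eigenvalue larger than $1$.

Let $p_c=(z-2)e^{-z}/(e^{-z}-c)$. We claim that, for real $c$,
\begin{equation}\label{ground}
\int_0^\infty\big(|\varphi'|^2+p_c|\varphi|^2\big)r^5dr>0
\end{equation}
for each nonzero radial $\varphi\in\dot H^1(\R^6)$ which vanishes at the point $r_c>0$ where $e^{-z}=c$, if there is such a point. For $c=0$ this follows from Hardy's inequality, since $z-2>-4/r^2$ almost everywhere. For $c\neq0$, the function $k=(e^{-z}-c)/r$ solves $\Delta_6k=(p_c-3r^{-2})k$. If $\varphi$ is a test function supported away from $0$ and $r_c$, the left side of \eqref{ground} therefore equals
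\[
\int k^2|(\varphi/k)'|^2r^5dr+3\int|\varphi|^2r^3dr.
\]
By Hardy's inequalities at $0$ and $r_c$, the lower bound $3\int|\varphi|^2r^3dr$ extends to the general case by density.

Suppose that $bG$ had two eigenvalues $\geq1$. In the span of their eigenfunctions there would be $f\neq0$ such that $\varphi=Gf$ vanishes at $z=2$. Then
\[
\int b|\varphi|^2r^5dr=\|bGf\|_H^2\geq(bGf,f)_H=\int|\varphi'|^2r^5dr.
\]
This contradicts \eqref{ground} for $c=e^{-2}$, where $p_c=-b$. So $I-bG$ is invertible and its negative subspace has dimension one.

Pontryagin's theorem \cite{Po} states that a bounded operator which is symmetric for such a form has an eigenvalue $c$ with $\operatorname{Im}c\geq0$. If $f$ is the eigenfunction, then $\varphi=Gf$ solves $\Delta_6\varphi=p_c\varphi$. We have $c\ne e^{-2}$, because $I-bG$ is invertible. For any other $c\in(0,1)$, the condition $f\in H$ forces $\varphi(r_c)=0$. So \eqref{ground} excludes all real $c$. The root spaces of the eigenvalues in the upper half-plane span a subspace on which $[\cdot,\cdot]$ vanishes, and such a subspace has dimension at most one. This proves the first assertion, with $\mu=-2ic$.

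The potential $p_c$ is now smooth with Gaussian decay. Write $\Delta_6\varphi=p_c\varphi$ as a Volterra equation from $0$, and as a Volterra equation from $\infty$. Uniqueness for these equations gives $\varphi(0)\neq0$ and $\frac14\langle f_*,1\rangle=\lim_{r\to\infty} r^4\varphi\neq0$. Finally, $g_*=\varphi/(e^{-z}-c)$ is the transposed eigenfunction.
\end{proof}

We write $\ell=\langle\cdot,g_*\rangle$ and normalize $\|f_*\|_X=\ell(f_*)=1$. The operator $\mathcal L=\Delta_6+\frac r2\partial_r+3$ generates a contraction semigroup on $X$. Consider the equation
\begin{equation}\label{pert}
\partial_\theta F=\big(L+\nu(\theta)\mathcal L+\mathcal E(\theta)\big)F,\qquad0<\nu\leq\eta,\quad\|\mathcal E\|\leq\eta .
\end{equation}

\begin{lemma}\label{lem:visc}
For each $\vartheta>0$ and each large $\Theta$ there is $\eta>0$ such that the solution operator $S$ of \eqref{pert}, over any interval of length $\theta\in[\Theta,2\Theta]$, satisfies
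\[
\|e^{-\mu\theta}SF-\ell(F)f_*\|_X\leq\vartheta\|F\|_X .
\]
\end{lemma}

\begin{proof}
The propagator $S_0$ of $-2ie^{-z}+\nu\mathcal L$ is a contraction. On a fixed test function, it differs from the propagator of $-2ie^{-z}$ by $O(\eta)$ in $X$, by Duhamel's formula. The same holds in $L^\infty$ for the transposes. Hence the products of $S_0$ with the nonlocal part of $L$, on either side, converge in norm as $\eta\to0$. Expand $S$ in a Dyson series around $S_0$. All terms but the first converge in norm, so $\|S-e^{\theta L}\|\leq2+o(1)$. It remains to note that $e^{-\mu\theta}e^{\theta L}\to\ell(\cdot)f_*$ in norm as $\theta\to\infty$, by Lemma \ref{lem:euler}.
\end{proof}

In this section, $\cC=\{F\neq0:\|F\|_X\leq2|\ell(F)|\}$. We fix a small $\vartheta\leq\frac14$, a large $\Theta$, and the corresponding $\eta$. For $F\in\cC$ with $\ell(F)=1$, the function $e^{-\mu\theta}SF$ is within $2\vartheta$ of $f_*$. So each $S$ as in the lemma has the following properties.
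\begin{itemize}
\item[(C1)] If $F\in\cC$, then $SF\in\cC$, $|\ell(SF)|\geq2|\ell(F)|$ and $\langle SF,1\rangle\neq0$.
\item[(C2)] The map $F\mapsto SF/\ell(SF)$ is a $\frac12$-contraction of $\cC\cap\{\ell=1\}$.
\end{itemize}

\subsection*{Proof of Proposition \ref{prop:2d}}
Let $f$ solve \eqref{mode} for $t\geq1$, put $F_j(t)=D_{t+s_j}^{-1}f(t)$, and assume that $F_0(1)\in\cC$. We show that
\begin{equation}\label{gain}
F_1(\La^2)\in\cC\qquad\text{and}\qquad|\ell(F_1(\La^2))|\geq e^{cM}|\ell(F_0(1))| .
\end{equation}

\step{Growth.} In the time $d\theta=M(1+t)^{-2}dt$, the function $F_0$ solves an equation of the form \eqref{pert}, with
\[
\nu=\frac{1+t}M,\qquad\|\mathcal E\|\leq\|L\|\sum_{j\neq0}\frac{s_j(1+t)^2}{(t+s_j)^2}.
\]
For $\kappa T_0/M\leq t\leq M/T_0$ and $M$ large, we have $\nu\leq2/T_0$ and $\|\mathcal E\|\leq C(\kappa+\kappa^{-1})T_0^{-2}$. Fix $T_0=T_0(\kappa)$ so that both are at most $\eta$. By self-similarity, $F_1$ then solves \eqref{pert} for $MT_0\leq t\leq\La^2$, in the time $d\theta=Ms_1(t+s_1)^{-2}dt$.

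For fixed $T\geq T_0$, the intervals $[1,M/T_0]$ and $[MT,\La^2]$ both have $\theta$-length $M/2+O(1)$. By (C1), each preserves $\cC$ and gives a gain $e^{cM}$. Normalize $\ell(F_0(M/T_0))=1$. It suffices to find $\kappa$ and $T$ such that, for all large $M$,
\begin{equation}\label{hand}
F_1(MT)\in\cC\qquad\text{and}\qquad|\ell(F_1(MT))|\geq c>0 .
\end{equation}

\step{The limit of the old vortex.} Let $\tau=t/M$ and $\tilde f(\tau)=D_M^{-1}f(M\tau)$. Locally uniformly in $\tau>0$,
\[
\partial_\tau\tilde f=\big(\Delta_6+L_0(\tau+M^{-1})+L_1+O(M^{-2})\big)\tilde f,
\]
where
\[
L_0(\tau)=\tau^{-2}D_\tau LD_\tau^{-1},\qquad L_1=(\kappa+O(M^{-1}))D_{\tau+M/\kappa}LD_{\tau+M/\kappa}^{-1}.
\]
Take any sequence $M\to\infty$ and any corresponding solutions. By (C1) and Gronwall's lemma, $\tilde f$ is bounded in $X$ locally in $\tau>0$, with bounds independent of the sequence, and
\begin{equation}\label{early}
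\limsup_{M\to\infty}\|\tilde f(\tau)\|_X\leq Ce^{-c/\tau}\qquad\text{for }\tau\leq1/T_0 .
\end{equation}
Pairings of $\tilde f$ with test functions are equicontinuous in $\tau$. So a subsequence converges weakly-$*$, as measures on $\R^6$, for each $\tau$. On bounded sets, $L_1\tilde f+2i\kappa\tilde f\to0$ in $L^1$, because $|G\tilde f|\leq Cr^{-4}$. The transpose of $L_0$ preserves $C_0$. Hence the limit has the form $e^{-2i\kappa\tau}f_\infty$, where
\begin{equation}\label{ancient}
\partial_\tau f_\infty=\Delta_6f_\infty+L_0(\tau)f_\infty,\qquad\tau>0 .
\end{equation}
By Duhamel's formula, $f_\infty(\tau)\in X$. Since $g_*\in C_0$, the normalization and the cone condition pass to the limit. Thus $D_\tau^{-1}f_\infty(\tau)\in\cC$ for small $\tau$.

For small $\tau$, this function solves \eqref{pert} in the time $\theta=-1/\tau$, with $\nu=\tau$ and $\mathcal E=0$. By (C2), applied from $\theta=-\infty$, two solutions of \eqref{ancient} with this cone property are proportional. Therefore $f_\infty$ does not depend on the sequence, and it depends on $\kappa$ only through a nonzero constant factor.

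Let $q(\tau)=\langle f_\infty(\tau),1\rangle$. Then $q'=\langle L_0f_\infty,1\rangle$ is integrable on $(0,\infty)$, by \eqref{early} and $\|L_0(\tau)\|\leq C\tau^{-2}$. It is not identically zero, because $q(0^+)=0$, while $q(\tau)\neq0$ for small $\tau$ by (C1). Its Laplace transform is holomorphic and not identically zero in the right half-plane. We can thus fix $\kappa>0$ so that
\[
I(\tau):=g_*(0)\int_0^\tau e^{-\kappa(\mu+2i)s}q'(s)\,ds\ \longrightarrow\ I_\infty\neq0\qquad\text{as }\tau\to\infty .
\]

\step{Excitation of the new vortex.} We have $\ell(F_1)=\langle\tilde f,g_M\rangle$, where $g_M=g_*(\cdot/\sqrt{\tau+M/\kappa})$. The function $\Delta_6g_*-\frac r2g_*'$ is bounded, so
\[
\frac d{d\tau}\ell(F_1)=\kappa\mu\,\ell(F_1)+\langle L_0(\tau+M^{-1})\tilde f,g_M\rangle+O(M^{-1}).
\]
The transpose of $L_0(\tau+M^{-1})$ applied to $g_M$ converges in $C_0$, because of the Gaussian factors in $L$. Hence the middle term tends to $g_*(0)e^{-2i\kappa\tau}q'(\tau)$. Using \eqref{early} near $\tau=0$, we get
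\[
\ell(F_1(M\tau))\to e^{\kappa\mu\tau}I(\tau).
\]
Let $N(\tau)=e^{-\kappa\tau\re\mu}\limsup_M\|\tilde f(\tau)\|_X$. For $\tau\geq T_0$, Lemma \ref{lem:visc} applied to $F_1$ gives
\[
N\big(\tau+\tfrac{3\Theta}{2\kappa}\big)\leq|I(\tau)|+\tfrac14N(\tau).
\]
Iterating, we find $T\geq T_0$, independent of the sequence, with $N(T)<2|I(T)|$. This proves \eqref{hand}, and hence \eqref{gain}.

\step{Return to the velocity.} Take $F_0(1)=f_*$. By self-similarity, \eqref{gain} gives $|\ell(F_k(s_k))|\geq e^{ckM}$ for all $k\geq1$. The velocity $w=-\nabla^\perp((x_1+ix_2)^2Gf)$ satisfies $\|w\|_1\leq C\|f/r\|_X$. This quantity is locally bounded in time, by \eqref{mode} and the estimate $\|r^{-1}e^{t\Delta_6}g\|_X\leq Ct^{-1/2}\|g\|_X$. The field $w$ solves \eqref{lin}, since the difference of the two sides is integrable, divergence free and curl free.

The velocity associated with $D_{s_k}^{-1}f(s_k)$ is $\La^{2k}\cM^kw(1)$. The function $(x_1-ix_2)^2g_*$ has a bounded gradient, so an integration by parts gives
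\[
e^{ckM}\leq|\ell(F_k(s_k))|\leq C\La^{2k}\|\cM^kw(1)\|_1 .
\]
The spectral radius is thus at least $\kappa M^{-2}e^{cM}$, and it remains to decrease $c$. \qed

\section{The unstable solution for $n\geq3$}\label{sec:nd}

We let the planar flow vary slowly in the remaining directions, an idea used for global existence in \cite{CG}. By Proposition \ref{prop:2d}, we can fix $M$ and $\La$ so that the planar spectral radius exceeds $4\La^{n}$. Write $x=(x_h,x')\in\R^2\times\R^{n-2}$. With $\omega_j$ as in \eqref{U2}, set
\[
U^\alpha=\omega\,(x_h^\perp,0),\qquad\omega=\sum_{j\in\Z}\alpha_j\omega_j(t,x_h)\Big(\frac{s_j}{s_j+\ep^2t}\Big)^{\frac{n-2}2}e^{-\frac{\ep^2|x'|^2}{4(s_j+\ep^2t)}} .
\]
This field is divergence free and solves the heat equation. It is \emph{axisymmetric}, meaning invariant under the rotations of the plane $x_h$. In what follows $1\leq t\leq\La^2$, and the constants do not depend on $\alpha$ or on $\ep\in(0,1)$.

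In the $j$-th term, a derivative in $x'$ costs a factor $C\min(1,\ep s_j^{-1/2})$. Put $\varrho=1+|x_h|+\ep|x'|$. Summing in $j$, we get for every multi-index $\beta$
\[
|\partial^\beta\omega|\leq C\varrho^{-2},\qquad|\partial^\beta\nabla'\omega|\leq C\ep\varrho^{-3}.
\]
For $\alpha\equiv1$, the field $U^\alpha$ differs from the planar flow \eqref{U2} by at most $C\ep(1+|x'|)$. With $\Pi=-\int_{|x_h|}^\infty\omega^2r\,dr$ we have $U^\alpha\cdot\nabla U^\alpha=-\nabla\Pi+(0,\nabla'\Pi)$ and $|\partial^\beta\nabla'\Pi|\leq C\ep\varrho^{-3}$. Consequently, for each $m$,
\begin{equation}\label{error}
\|\PP(U^\alpha\cdot\nabla U^\alpha)\|_{W^{m,n-1}}\leq C\eta,\qquad\eta:=\ep^{1/(n-1)} .
\end{equation}

\subsection*{Freezing the slow variable}
We work with the transpose $S_Y^*$ of $S_Y(\La^2,1)$, because the transposed scaling flattens functions of $x'$. This leads to a pair of inequalities of the type used in \cite{KL}. Let $\bar S^*_Y$ be the operator obtained by setting $\xi'=0$ in all Fourier multipliers. It acts separately on each plane $x'=\text{const}$, as the transposed planar propagator with coefficient $Y(\cdot,x')$. Given $p\in[1,\infty]$ and $N\geq1$, put $|\phi|_N=\max_{i\geq3}\|\partial_i^N\phi\|_p$.

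\begin{lemma}\label{lem:freeze}
Assume that $\|Y\|_\infty\leq C_0$, and that $\|\partial_i^kY\|_\infty\leq C\eta$ for $i\geq3$ and $1\leq k\leq N$. Then
\begin{align}
|S_Y^*\phi|_N&\leq C_1|\phi|_N+C\eta\big(\|\phi\|_p+|\phi|_N\big),\label{LY}\\
\|S_Y^*\phi-\bar S_Y^*\phi\|_p&\leq C\eta^{\frac12}\|\phi\|_p+C\|\phi\|_p^{1-\frac1{2N}}|\phi|_N^{\frac1{2N}},\label{frozen}
\end{align}
where $C_1$ depends on $C_0$, but not on $N$ or $p$.
\end{lemma}

\begin{proof}
We use the Landau-Kolmogorov inequality $\|\partial_i^k\phi\|_p\leq C\|\phi\|_p^{1-k/N}|\phi|_N^{k/N}$. For \eqref{LY}, differentiate the Dyson series. The terms in which all derivatives fall on $\phi$ add up to $S_Y^*\partial_i^N\phi$. Every other term contains a derivative of $Y$.

For \eqref{frozen}, write each convolution in the series as an integral of translations by $(y_h,y')$. Omitting the translations in $y'$ turns $S_Y^*$ into $\bar S_Y^*$. Such a translation changes $Y$ by at most $C(\eta|y'|)^{1/2}$. It changes $\phi$ by at most $C(|y'|\,\|\phi\|_p\|\nabla'\phi\|_p)^{1/2}$ in $L^p$. By \eqref{oseen}, $\int|O_t(y)||y|^{1/2}dy\leq Ct^{-1/4}$, so the series of the errors converges like the original series.
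\end{proof}

We take $C_0=1+\sup_{\alpha,\ep}\|U^\alpha\|_\infty$ and fix $N$ with $C_1\La^{-N}\leq\frac14$.

\subsection*{Proof of Proposition \ref{prop:amp} for $n\geq3$}

\step{Stability in the axisymmetric class.} Let $\cM_\alpha=\cR_\La S_{U^\alpha}(\La^2,1)$ act on axisymmetric fields in $L^{n-1}$. Its transpose acts on axisymmetric fields in $L^p$, $p=\frac{n-1}{n-2}$, by
\[
\cM_\alpha^*\phi=S_{U^\alpha}^*\big[\La^{1-n}\phi(\cdot/\La)\big].
\]
The dilation in the brackets has norm $\La^{-1/(n-1)}<1$.

Split an axisymmetric field into its radial, azimuthal and vertical ($x'$) parts. The planar heat flow preserves this splitting. In the frozen version of \eqref{lin}, the coupling term vanishes on vertical fields. It also vanishes on azimuthal fields, for which it is the projection of a radial gradient. It maps radial fields to azimuthal ones. So $\bar S_{U^\alpha}^*$ is triangular, with the heat flow on the diagonal. Weighting the three parts suitably, we obtain an equivalent norm $\|\cdot\|_*$ on $L^p$ in which $\bar S_{U^\alpha}^*$ has norm as close to $1$ as we wish.

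Lemma \ref{lem:freeze} and Young's inequality now give $\theta<1$ and $C_2$ such that, as $\ep\to0$,
\[
\|\cM_\alpha^*\phi\|_*\leq\theta\|\phi\|_*+C_2|\phi|_N,\qquad|\cM_\alpha^*\phi|_N\leq\big(\tfrac14+o(1)\big)|\phi|_N+o(1)\|\phi\|_* .
\]
Thus, for small $\ep$, all the $\cM_\alpha^*$ contract the norm $\|\phi\|_*+4C_2|\phi|_N$ by a factor $\theta_1<1$. By smoothing and duality, any product of $k$ operators $\cM_\alpha$ has norm at most $C\theta_1^k$ on the axisymmetric fields in $W^{N+2,n-1}$. This space is an algebra contained in $W^{N,\infty}\cap L^{q_0}\cap L^{2n}\cap C_0$.

\step{The exact solutions.} We look for a solution $V^\alpha=U^\alpha+W$ with $W$ axisymmetric and divergence free. Let $W_k=\cR_\La^k[W(\La^{2k})]$, and let $\cM_k$ be the operator $\cM_\alpha$ for the shifted sequence $(\alpha_{j+k})_j$. The Navier-Stokes system reads $W_{k+1}=\cM_kW_k+N_k(W_k)$. By \eqref{error}, $N_k(0)=O(\eta)$ in $W^{N+2,n-1}$, and $N_k$ is $O(\eta)$-Lipschitz on balls of radius $O(\eta)$. For small $\ep$, the contraction principle in $\ell^\infty(\Z)$ gives a unique solution of size $O(\eta)$ of
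\[
W_k=\sum_{j<k}\cM_{k-1}\cdots\cM_{j+1}N_j(W_j),\qquad k\in\Z .
\]
Each $W_k$ is continuous in $\alpha$ for the product topology, as a uniform limit of Picard iterates. By uniqueness, $\cR_\La$ acts on $V^\alpha$ by shifting $\alpha$, and $V^\alpha=0$ for $\alpha=0$. Hence $V_\sigma=V^\alpha$, with $\alpha_j=\chi(\sigma-j)$, satisfies (i) and (ii).

\step{Instability.} The coefficient $V_\infty$ satisfies the hypotheses of Lemma \ref{lem:freeze}. We now take $p=\infty$ and set $\mathcal A\phi=S^*_{V_\infty}[\phi(\cdot/\La)]=\La^{n-1}\cM^*\phi$. We must show that the spectral radius of $\mathcal A$ exceeds $\La^{n-1}$ for some small $\ep$.

On the plane with coordinate $x'$, the frozen version of $\mathcal A\phi$ has the form $\cN_{x'}\phi(\cdot,x'/\La)$, where $\cN_{x'}$ acts on $L^\infty(\R^2;\mathbb C^n)$. Let $\cN$ be the corresponding operator for the planar flow. The bounds on $U^\alpha$ and $W$ give
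\begin{equation}\label{Nx}
\|\cN_{x'}-\cN\|\leq C(\eta+\ep|x'|),\qquad\|\cN_{x'}\|\leq1+C\eta+\frac C{1+\ep|x'|}.
\end{equation}
The operator $\cN$ is a compact perturbation of a contraction, and its spectral radius $\rho_2$ exceeds $4\La^n$. So $\cN g=\zeta_0g$ for some $g=g(x_h)\neq0$ and $|\zeta_0|=\rho_2$. Define $\gamma>0$ by $\ep^\gamma=\eta^{1/(2N)}$. Choose $\rho_0>4\La^{n-1}$ with $\rho_0<\rho_2<\rho_0\La^{\gamma/2}$, such that $\cN$ has no spectrum on $\{|\zeta|=\rho_0\}$.

Suppose that the spectral radius of $\mathcal A$ is less than $\rho_0$ for arbitrarily small $\ep$. For $|\zeta|=\rho_0$, let $\phi=\phi_\zeta=(\zeta-\mathcal A)^{-1}g$. By smoothing, $|\phi|_N<\infty$. Since $|g|_N=0$, estimate \eqref{LY} gives $|\phi|_N\leq C\eta\|\phi\|_\infty$. Hence $\|\nabla'\phi\|_\infty\leq C\ep^\gamma\|\phi\|_\infty$, and \eqref{frozen} yields
\begin{equation}\label{rec}
\zeta\phi(\cdot,x')=\cN_{x'}\phi(\cdot,x'/\La)+g+O(\ep^\gamma\|\phi\|_\infty).
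\end{equation}
Put $E=1+\ep^\gamma\|\phi\|_\infty$. Taking $x'=0$, we get $\|\phi(\cdot,0)\|_\infty\leq CE$. The gradient bound extends this to $|x'|\leq1$.

We propagate this bound outwards by \eqref{rec}. In a suitable equivalent norm, $\|\cN\|<\rho_0\La^{\gamma/2}$. By \eqref{Nx}, the same holds for $\cN_{x'}$ when $\ep|x'|\leq c$, where $c$ is a small constant. Since $j$ steps reach $|x'|=\La^j$, we obtain $\|\phi(\cdot,x')\|_\infty\leq C\ep^{-\gamma/2}E$ in this region. The region $c\leq\ep|x'|\leq1/c$ is crossed in a bounded number of steps. Beyond it, $\|\cN_{x'}\|\leq2\leq\rho_0/2$. Altogether,
\[
\|\phi\|_\infty\leq C\ep^{-\gamma/2}\big(1+\ep^\gamma\|\phi\|_\infty\big),\qquad\text{hence}\qquad\ep^\gamma\|\phi\|_\infty\leq C\ep^{\gamma/2}.
\]
Returning to \eqref{rec} at $x'=0$, we find $\phi_\zeta(\cdot,0)=g/(\zeta-\zeta_0)+o(1)$, uniformly on the circle. As $|\zeta_0|>\rho_0$, the integral $\frac1{2\pi i}\oint\phi_\zeta(\cdot,0)\,d\zeta$ tends to $0$. But it equals $g$, because the circle encloses the whole spectrum of $\mathcal A$. This contradiction proves (iii), and completes the proof of Theorem \ref{thm:neg}. \qed

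\begin{thebibliography}{99}

\bibitem{ABC} D.~Albritton, E.~Bru\'e, and M.~Colombo. Non-uniqueness of Leray solutions of the forced Navier-Stokes equations. {\em Ann. of Math.}, 196:415--455, 2022.

\bibitem{AGKR} D.~Albritton, J.~Guillod, M.~Korobkov, and X.~Ren. Forward self-similar solutions to the 2D Navier-Stokes equations. {\em arXiv:2601.03161}, 2026.

\bibitem{BM} W.~Borchers and T.~Miyakawa. $L^2$-decay for Navier-Stokes flows in unbounded domains, with application to exterior stationary flows. {\em Arch. Rational Mech. Anal.}, 118:273--295, 1992.

\bibitem{CIJP} M.~Cadiot, A.~Ionescu, H.~Jia, and S.~Palasek. On the non-uniqueness of solutions of the axi-symmetric swirl-free Navier-Stokes equations, II. {\em arXiv:2611.27984}, 2026.

\bibitem{Ca} A.~Carpio. Asymptotic behavior for the vorticity equations in dimensions two and three. {\em Comm. Partial Differential Equations}, 19:827--872, 1994.

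\bibitem{CDW} T.~Cazenave, F.~Dickstein, and F.~B. Weissler. Chaotic behavior of solutions of the Navier-Stokes system in $\R^N$. {\em Adv. Differential Equations}, 10:361--398, 2005.

\bibitem{CG} J.-Y. Chemin and I.~Gallagher. Large, global solutions to the Navier-Stokes equations, slowly varying in one direction. {\em Trans. Amer. Math. Soc.}, 362:2859--2873, 2010.

\bibitem{DS} W.~Dan and Y.~Shibata. On the $L_q$--$L_r$ estimates of the Stokes semigroup in a two-dimensional exterior domain. {\em J. Math. Soc. Japan}, 51:181--207, 1999. For $r=\infty$: {\em Pacific J. Math.}, 189:223--239, 1999.

\bibitem{Ga} I.~Gallagher. Profile decomposition for solutions of the Navier-Stokes equations. {\em Bull. Soc. Math. France}, 129:285--316, 2001.

\bibitem{GM} T.~Gallay and Y.~Maekawa. Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity. {\em Anal. PDE}, 6:973--991, 2013.

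\bibitem{GMW} P.~R. Gent and J.~C. McWilliams. The instability of barotropic circular vortices. {\em Geophys. Astrophys. Fluid Dynam.}, 35:209--233, 1986.

\bibitem{HQSZ} T.~Y. Hou, X.~Qin, P.~Song, and W.~Zhang. A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations. {\em arXiv:2611.06117}, 2026.

\bibitem{HWY} T.~Y. Hou, Y.~Wang, and C.~Yang. Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation. {\em arXiv:2509.25116}, 2025.

\bibitem{IKL} D.~Iftimie, G.~Karch, and C.~Lacave. Asymptotics of solutions to the Navier-Stokes system in exterior domains. {\em J. London Math. Soc.}, 90:785--806, 2014; {\em arXiv:1307.7837}.

\bibitem{IK} D.~Iftimie and J.~P. Kelliher. Remarks on the vanishing obstacle limit for a 3D viscous incompressible fluid. {\em Proc. Amer. Math. Soc.}, 137:685--694, 2009.

\bibitem{ILL} D.~Iftimie, M.~C. Lopes Filho, and H.~J. Nussenzveig Lopes. Two-dimensional incompressible viscous flow around a small obstacle. {\em Math. Ann.}, 336:449--489, 2006.

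\bibitem{Iw} H.~Iwashita. $L_q$--$L_r$ estimates for solutions of the nonstationary Stokes equations in an exterior domain and the Navier-Stokes initial value problems in $L_q$ spaces. {\em Math. Ann.}, 285:265--288, 1989.

\bibitem{JS} H.~Jia and V.~\v Sver\'ak. Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space? {\em J. Funct. Anal.}, 268:3734--3766, 2015.

\bibitem{Ka} T.~Kato. Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions. {\em Math. Z.}, 187:471--480, 1984.

\bibitem{KL} G.~Keller and C.~Liverani. Stability of the spectrum for transfer operators. {\em Ann. Scuola Norm. Sup. Pisa}, 28:141--152, 1999.

\bibitem{KY} H.~Kozono and M.~Yamazaki. Local and global unique solvability of the Navier-Stokes exterior problem with Cauchy data in the space $L^{n,\infty}$. {\em Houston J. Math.}, 21:755--799, 1995.

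\bibitem{LZ} Z.~Lin and C.~Zeng. Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs. {\em Mem. Amer. Math. Soc.}, 275, 2022.

\bibitem{Ma} Y.~Maekawa. On asymptotic stability of global solutions in the weak $L^2$ space for the two-dimensional Navier-Stokes equations. {\em Analysis (Berlin)}, 35:245--257, 2015.

\bibitem{MS} P.~Maremonti and V.~A. Solonnikov. On nonstationary Stokes problem in exterior domains. {\em Ann. Scuola Norm. Sup. Pisa}, 24:395--449, 1997.

\bibitem{Po} L.~S. Pontryagin. Hermitian operators in spaces with indefinite metric. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 8:243--280, 1944.

\bibitem{Vi} M.~Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, I and II. {\em arXiv:1805.09426, 1805.09440}, 2018.

\end{thebibliography}
\end{document}
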